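\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{inftheorem}{Informal Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Core}{\mathrm{Core}}

\title{A Bulow--Klemperer Theorem for Dynamic Auctions\\ Beyond Monotone Hazard Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many extra buyers does a simple auction need in order to earn as much as the optimal dynamic auction for $n$ buyers? Liu and Psomas showed that $3n$ are enough for repeated second price auctions when the stage distributions have monotone hazard rate. They also showed that no finite number is enough when two stages are merely regular.

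We overcome this barrier for independent stages. Our auction is a second price auction whose entry fees are paid out of past winnings. For every horizon and all regular stage distributions, it earns with $4.3n+6$ buyers at least the revenue of the optimal ex-post IR dynamic auction with $n$ buyers. The seller needs one number per stage, and she can have the buyers bid it, which makes the auction prior-independent. For arbitrary bounded distributions, which may differ between buyers, twelve copies of each buyer let an auction that knows nothing about future stages match the optimum.

Both of the resources we use are needed. A prior-independent auction that asks only for realized values cannot approximate the optimum, with any number of buyers and samples. An auction that does not know the future distributions needs $\Omega(n)$ extra buyers.
\end{abstract}

\section{Introduction}

A seller has one item to sell in each of $m$ stages, and faces the same $n$ buyers throughout. Buyers learn their values one stage at a time, and nobody may be charged more than the value she receives. Linking the stages can raise revenue by an unbounded factor~\cite{PPPR}. The optimal way of linking them, however, is the solution of a dynamic program over all buyers' promised utilities, and it depends on every present and future distribution.

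For a single item, Bulow and Klemperer~\cite{BK} showed that competition can replace this kind of knowledge. If values are i.i.d.\ and regular, a second price auction with one more buyer earns at least the optimal revenue. Liu and Psomas~\cite{LP} asked for a dynamic counterpart: \emph{can a simple auction that ignores the details of the distributions match the optimal dynamic auction, given a few more buyers?} They proved that repeated second price auctions need at most $3n$ more buyers if the stage distributions have monotone hazard rate (MHR). One stage may be regular if the stages are independent. With two regular stages, the number of buyers needed is unbounded, even for a constant approximation.

Under MHR, static auctions already earn a constant fraction of the welfare. The question has therefore remained open exactly where dynamic auctions are far more powerful than static ones. We answer it under the distributional assumption of the original Bulow--Klemperer theorem.

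\begin{inftheorem}
Suppose that the stages are independent and regular. A second price auction with prepaid entry fees and $4.3n+6$ buyers earns at least the optimal dynamic revenue from $n$ buyers, for every horizon. The auction is truthful and ex-post IR, and it can be run with no knowledge of the distributions.
\end{inftheorem}

The only statistic that the auction uses in stage $k$ is a bidder's expected utility in that stage's second price auction. This is also what a buyer would pay for a seat in that auction, so a seller who does not know the number can let the buyers bid it. If the seller knows the current distribution, regularity and symmetry can be dropped too.

\begin{inftheorem}
Suppose that all values are independent and bounded, with otherwise arbitrary distributions. With twelve copies of each buyer, an auction that uses no information about future stages earns at least the optimal dynamic revenue from the original buyers.
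\end{inftheorem}

Constant-factor approximations, such as that of~\cite{MPTZ}, do not imply these results, because revenue need not grow in proportion to the number of buyers. If all values are close to a large constant, then losing one percent of the revenue is more than any amount of competition can recover. We must keep \emph{all} the revenue of a static auction while also collecting the dynamic gains.

Can the seller manage with less information, or with fewer buyers?

\begin{inftheorem}
For regular stages: (1) a truthful, ex-post IR auction that sees only realized values and samples cannot guarantee any constant fraction of the optimal revenue, however many buyers it has; (2) every auction that does not know the future distributions needs $\Omega(n)$ extra buyers to match the optimal revenue.
\end{inftheorem}

So the right number of extra buyers, for a seller without forecasts, is $\Theta(n)$. We do not determine the best constant. Our results also require independent stages, while the MHR theorem of~\cite{LP} allows correlation. Regular stages with correlation remain open.

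The following variant of an example from~\cite{PPPR} shows the idea behind the auction.

\begin{example}
There are two stages. Both have $\Pr[X>v]\approx 1/(1+v)$, the first up to a large value $h$ and the second up to a far larger one. Static auctions earn at most $1$ per buyer and stage. A dynamic auction earns about $\ln h$ per buyer, because a buyer will trade her first-stage surplus for a chance at the second item. In our auction, half of the buyers hold accounts. Each of them leaves the first stage with about $\frac12\ln h$ in her account, in expectation, and spends it on entry to the second stage. Roughly $2n$ account holders thus make up for the optimum's $n\ln h$. The other buyers are there to buy any item that the account holders do not get.
\end{example}

\section{Preliminaries and Main Results}

\subsection{Multi-Stage Auctions.}

Buyer $i$ learns her value $v^i_k\ge 0$ for item $k$ at the start of stage $k$. Utilities are quasi-linear and additive over stages. All values are independent, $v^i_k$ has distribution $X^i_k$ with finite mean, and $\ell^i_k$ is the lowest point of its support. Except in Theorem~\ref{thm:general}, the buyers are identical, and we write $X_k$. We omit indices that are clear from the context.

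A distribution with cdf $F$ is \emph{regular} if it has a positive density $f$ on an interval and $\phi(v)=v-(1-F(v))/f(v)$ is non-decreasing. We write $X_{r:N}$ for the $r$-th highest of $N$ draws from $X$.

\paragraph{The benchmark.} Fix a direct mechanism and a buyer. Let $x_k(v_{\le k})$ and $p_k(v_{\le k})$ be her allocation probability and payment in stage $k$ as functions of her own reports. They are averaged over the other buyers' values and the seller's coins. Her expected total utility, given her first $k$ values, is
\[
W_k(v_{\le k})=\E\Big[\sum_{j=1}^m (v_jx_j-p_j)\;\Big|\; v_{\le k}\Big],
\]
which we assume to be finite. The mechanism is \emph{admissible} if, for every buyer, stage and history,
\begin{align}
W_k(v_{<k},v)&\ge W_k(v_{<k},v')+(v-v')\,x_k(v_{<k},v')\quad\text{for all }v,v', \tag{IC}\\
W_m(v_{\le m})&\ge 0. \tag{IR}
\end{align}
The first condition says that a single lie does not help. The second says that total utility is non-negative whatever the buyer's own values are. Let $\OPT(n)$ be the supremum of the revenue of admissible mechanisms for $n$ buyers.

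\paragraph{Incentives in our auctions.} A mechanism is \emph{ex-post IR} if a truthful buyer has non-negative utility in every stage, for all values of all buyers. As in~\cite{LP}, payments may be negative. Every periodic IC, ex-post IR mechanism in the sense of~\cite{LP} is admissible, by averaging. All the auctions that we construct are ex-post IR, and truthfulness is a perfect Bayesian equilibrium in them. Our upper and lower bounds therefore hold for the benchmark of~\cite{LP} as well.

\subsection{Competition Complexity.}

Following~\cite{EFFTW}, the \emph{Competition Complexity} of an auction is the number of buyers that must be added for it to earn $\OPT(n)$ on every instance in a given class. Following~\cite{MPTZ}, an auction is \emph{non-clairvoyant} if its rules for stage $k$ depend only on the distributions of stages $1,\dots,k$. It is \emph{prior-independent} if its rules depend on no distribution.

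We bound $\OPT(n)$ by a static term plus a dynamic term. Sale prices will cover the first, and entry fees will cover the second.

\subsection{An upper bound on $\OPT(n)$.}

For each buyer, choose non-negative random \emph{prices} $P_1,\dots,P_m$ that are independent of each other and of her values. They are a tool of the analysis, and the optimal mechanism does not see them. Put
\begin{equation}\label{eq:G}
T_k=(v_k-P_k)^+,\qquad \tau_k=\E[T_k],\qquad C_j=\sum_{k<j}T_k+\sum_{k>j}\tau_k,\qquad G=\E\Big[\min_{1\le j\le m}C_j\Big].
\end{equation}
The minimum is the most that a buyer can spend if she may spend up to $\tau_k$ in stage $k$, and earns $T_k$ afterwards. Define the weights
\begin{equation}\label{eq:w}
w_k(s)=1-\Pr[P_k>s]\,\big(1+\Pr[v_k>P_k,\ P_k\le s]\big)\ \ge\ \Pr[P_k\le s]^2 .
\end{equation}
Finally, let
\[
\Core_k=\sup\ \sum_{i=1}^n\E\Big[v^i_k\,x^i(v^i_k)-\int_{\ell^i_k}^{v^i_k}x^i(s)\,w^i_k(s)\,ds\Big].
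\]
The supremum is over the one-shot rules for allocating item $k$ whose interim allocations $x^i$ are non-decreasing. Across gaps in the support, $x^i$ is extended monotonically. With $w\equiv1$ this would be Myerson's revenue~\cite{Mye}, and with $w\equiv 0$ it would be the welfare.

\begin{lemma}\label{lem:upper}
For all distributions and all choices of prices, $\OPT(n)\le\sum_{k=1}^m\Core_k+\sum_{i=1}^n G^i$.
\end{lemma}

For regular distributions, the right prices are those of a slightly larger second price auction.

\begin{lemma}\label{lem:core}
Let $X_k$ be regular, let $N\ge 2.15n+2$, and let $P_k$ be distributed as the highest of $N-1$ draws from $X_k$. Then $\Core_k\le\E[(X_k)_{2:N}]$.
\end{lemma}

\subsection{A lower bound on the revenue of the prepaid auction.}

The \emph{prepaid auction} splits $2N$ buyers into groups $A$ and $B$ of size $N$. Each buyer $i\in B$ has an account $b^i$, which starts at zero. With the prices of Lemma~\ref{lem:core}, $\tau_k$ is the expected utility of one bidder in a second price auction among $N$ bidders. Stage $k$ runs as follows.
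\begin{enumerate}
\item Each $i\in B$ pays the fee $\min\{b^i,\tau_k/2\}$, which is deducted from her account. She receives the \emph{share} $\sigma^i=\frac12+\text{fee}/\tau_k$. (If $\tau_k=0$, her share is $1$.)
\item Everyone bids. For $i\in B$, let $P^i_k$ be the highest bid of the other buyers in $B$. The highest bidder $i$ in $B$ gets the item with probability $\sigma^i$, at price $P^i_k$. Whether or not she gets it, $\sigma^i\cdot(\text{her bid}-P^i_k)$ is added to her account.
\item If she does not get the item, it is sold to group $A$ by a second price auction.
\end{enumerate}

In this description the account records a truthful buyer's cumulative utility, averaged over the seller's coins, and it is never negative. To get ex-post IR in every stage and for every coin flip, we move the payments in time. A winner from $B$ pays her bid, fees are only deducted from the accounts, and the accounts are paid out at the end of the last stage. For any reports, this leaves each buyer's expected total payment unchanged. We use the first description in all calculations.

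\begin{lemma}\label{lem:prepaid}
The prepaid auction is ex-post IR, and truthful bidding is a perfect Bayesian equilibrium. For continuous stage distributions its revenue is at least $\sum_k\E[(X_k)_{2:N}]+NG/2$.
\end{lemma}

\subsection{Putting everything together.}

\begin{theorem}\label{thm:main}
Let $N=\lceil 2.15n\rceil+2$. For every $m$ and all regular $X_1,\dots,X_m$, the prepaid auction with $2N\le 4.3n+6$ buyers earns at least $\OPT(n)$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:upper} and~\ref{lem:core}, $\OPT(n)\le\sum_k\E[(X_k)_{2:N}]+nG$. Since $N/2\ge n$, Lemma~\ref{lem:prepaid} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:pi}
There is a prior-independent, ex-post IR version of the prepaid auction in which each buyer in $B$ also announces $\tau_k$ before learning her value for stage $k$. In each round of announcements or bids, given truthful play in later rounds, the truth is weakly dominant. It is the only weakly dominant action whenever the buyer's action can affect the outcome. Under truthful play, the outcome is that of the prepaid auction.
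\end{theorem}

\begin{corollary}
For regular stages and $n\ge 11$, a prior-independent auction with no extra buyers earns at least $\frac1n\lfloor\frac{n-6}{4.3}\rfloor\cdot\OPT(n)$.
\end{corollary}

\begin{proof}
Apply Theorems~\ref{thm:main} and~\ref{thm:pi} with $n'=\lfloor (n-6)/4.3\rfloor$. We have $\OPT(n')\ge\frac{n'}{n}\OPT(n)$, since a seller can keep the $n'$ buyers who pay the most in expectation and simulate the others.
\end{proof}

\begin{theorem}\label{thm:general}
Let the $X^i_k$ be arbitrary distributions with bounded support. There is a non-clairvoyant, truthful, ex-post IR auction that, with twelve independent copies of each buyer, earns at least $\OPT(n)$.
\end{theorem}

The next two theorems are proved in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:samples}
Consider a direct two-stage mechanism for $N$ buyers whose only access to the distributions is $s$ samples from each. Suppose that it is ex-post IR and satisfies (IC), in expectation over the samples, for every pair of regular distributions. Then for every $\alpha>0$ there is such a pair on which it earns less than $\alpha\cdot\OPT(1)$.
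\end{theorem}

\begin{theorem}\label{thm:linear}
There is a $\delta>0$ such that the following holds for every $n\ge100$ and some horizon that is $O(n)$. No non-clairvoyant admissible mechanism with at most $(1+\delta)n$ buyers earns $\OPT(n)$ on all regular instances.
\end{theorem}

\subsection{Related Work}

\paragraph{Dynamic Auctions.}
The ex-post IR model is due to Papadimitriou et al.~\cite{PPPR}. Ashlagi et al.~\cite{ADH} and Mirrokni et al.~\cite{bank} described optimal mechanisms through promised utilities and bank accounts. Closest to our auction is the non-clairvoyant mechanism of Mirrokni et al.~\cite{MPTZ}, which earns $1/5$ of the optimum. We borrow their idea of using part of each item to fill accounts and another part to drain them. Our Claim~\ref{claim:cut} is in the spirit of the upper bounds in~\cite{ADH,MPTZ}, and for a deterministic index it gives the duality bound of~\cite{LP}. What we add is a way to choose the index in hindsight while losing little enough for an exact comparison. Balseiro et al.~\cite{BMP} approach full surplus over long horizons with identical stages. Braverman et al.~\cite{BSW} study adversarial values against a different benchmark.

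\paragraph{Bulow--Klemperer Type Results.}
For static auctions with additive buyers, the Competition Complexity of VCG was introduced in~\cite{EFFTW} and settled in~\cite{FFR,BW,DRWX}. Lemma~\ref{lem:core} uses the quantile comparison method of Beyhaghi and Weinberg~\cite{BW}. Cai and Saxena~\cite{CS} obtain $99\%$ of the static optimum with $O(n)$ buyers, and Huang~\cite{Huang} shows that bundling needs one extra buyer when $n=1$ and the items are regular. Those auctions charge for many items at once, which ex-post IR prevents in our setting.

Beyhaghi et al.~\cite{BCFLW} show that VCG matches the welfare with $\Theta(n/\alpha)$ extra buyers for $\alpha$-strongly regular values. Their upper bound applies stage by stage. To our knowledge it is the furthest previous step beyond MHR, and it diverges in the regular limit $\alpha\to0$. Copies of non-identical buyers were studied in~\cite{HR}.

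\paragraph{Entry Fees and Elicitation.}
Second price auctions with entry fees, and bounds that split values at the competing bid, appear in~\cite{Yao,CDW}. Buyers who set prices without being able to win resemble the ghost bidders of~\cite{DFLSV}. Theorem~\ref{thm:pi} combines the procedure of Becker, DeGroot and Marschak~\cite{BDM} with the use of another buyer's bid as a price~\cite{DRY}. It is known that an ignorant seller can ask buyers about the prior~\cite{CR,ACM}, but running the optimal dynamic auction that way would require all the distributions in advance. We ask for one number at a time, and Theorem~\ref{thm:samples} shows that some question beyond realized values is unavoidable.

\section{Upper Bounding the Optimal Revenue}\label{sec:upper}

This section proves Lemma~\ref{lem:upper}. Fix an admissible mechanism and a buyer.

\subsection{Promised Utilities.}

By (IC), $W_k(v_{<k},\cdot)$ is convex and $x_k(v_{<k},\cdot)$ is a non-decreasing subgradient. If the support has gaps, we interpolate $W_k$ linearly across them and let $x_k$ be the slope. Put
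\[
d_k=\int_{\ell_k}^{v_k}x_k(v_{<k},s)\,ds,\qquad \bar d_k=\E[d_k\mid v_{<k}].
\]
Then $W_k(v_{\le k})=W_k(v_{<k},\ell_k)+d_k$. By (IR), every $W_k$ is non-negative. Averaging over $v_k$ gives
\begin{equation}\label{eq:mart}
W_{k-1}=W_k(v_{<k},\ell_k)+\bar d_k\ \ge\ \bar d_k,\qquad W_k=W_{k-1}+d_k-\bar d_k .
\end{equation}
The buyer's expected total payment is
\begin{equation}\label{eq:rev}
R=\sum_k\E[v_kx_k]-W_0 .
\end{equation}

\begin{claim}\label{claim:cut}
For every random index $J\in\{1,\dots,m\}$, which need not be a stopping time,
\[
R\le\sum_k\E[v_kx_k-d_k]+\E\Big[\sum_{k<J}d_k+\sum_{k>J}\bar d_k\Big].
\]
\end{claim}

\begin{proof}
By~\eqref{eq:mart}, $W_0\ge\sum_{k\le j}\bar d_k-\sum_{k<j}d_k$ for every $j$ and every sequence of values. Put $j=J$, take expectations, and use~\eqref{eq:rev} and $\E[\bar d_k]=\E[d_k]$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:upper}.}

Let $J$ be the smallest index that minimizes $C_j$ in~\eqref{eq:G}. Because $J$ is chosen in hindsight, it could tend to pick $d_k$ when $d_k$ is large and $\bar d_k$ when it is small. The main step is to limit this effect.

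Fix $k$, and condition on all pairs $(v_j,P_j)$ with $j\ne k$. Until we remove it, probabilities and expectations refer to this conditioning. The function $x(s)=x_k(v_{<k},s)$ and the number $\bar d_k$ are now fixed. The sum $C_j$ contains $T_k$ exactly when $j>k$. Hence there is a constant $z\in[-\infty,\infty)$ such that
\[
\{J>k\}=\{T_k<z\},\qquad \{J<k\}\subseteq\{T_k\ge z\}.
\]
Let $E_s$ be the event $\{v_k>s,\ P_k>s\}$. The values of $s$ with $P_k\le s<v_k$ form a set of length $T_k$, and $x\le 1$. So
\[
d_k\le T_k+\int_{\ell_k}^\infty x(s)\,\one[E_s]\,ds,\qquad
\bar d_k\le\tau_k+\int_{\ell_k}^\infty x(s)\Pr[E_s]\,ds .
\]
It follows that
\begin{equation}\label{eq:split}
\E\big[\one[J>k]\,d_k+\one[J<k]\,\bar d_k\big]\le
\E\big[\one[J>k]\,T_k+\one[J<k]\,\tau_k\big]+\int_{\ell_k}^\infty x(s)\,\beta(s)\,ds,
\end{equation}
where $\beta(s)=\Pr[T_k<z,\ E_s]+\Pr[T_k\ge z]\Pr[E_s]$.

We claim that
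\begin{equation}\label{eq:beta}
\beta(s)\le\Pr[E_s]\,\big(1+\Pr[v_k>P_k,\ P_k\le s]\big)=\Pr[v_k>s]\,(1-w_k(s)).
\end{equation}
If $z\le0$, then $\beta(s)=\Pr[E_s]$. If $z>0$, then $T_k\ge z$ implies $v_k>P_k$, and so it implies either $E_s$ or $P_k\le s$. Thus
\[
\Pr[T_k\ge z]\le\Pr[T_k\ge z,\ E_s]+\Pr[v_k>P_k,\ P_k\le s].
\]
Multiplying by $\Pr[E_s]\le 1$ and adding $\Pr[T_k<z,\ E_s]$ gives~\eqref{eq:beta}.

Now remove the conditioning and sum~\eqref{eq:split} over $k$. The first terms on the right add up to $\E[C_J]=G$. By~\eqref{eq:beta}, the integral contributes at most $\E\int_{\ell_k}^{v_k}x_k(v_{<k},s)(1-w_k(s))\,ds$. Claim~\ref{claim:cut} gives
\[
R\le G+\sum_k\E\Big[v_kx_k-\int_{\ell_k}^{v_k}x_k(v_{<k},s)\,w_k(s)\,ds\Big].
\]
Averaged over $v_{<k}$, the function $x_k(v_{<k},\cdot)$ is non-decreasing. It is the interim allocation of a one-shot rule: draw a fictitious history for all buyers and run stage $k$. Summing over the buyers therefore proves the lemma. \qed

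\section{Lower Bounding the Revenue of Vickrey}

This section proves Lemma~\ref{lem:core}. We drop the index $k$.

\paragraph{The weights.} Put $K=N-1$, $z=F(s)$ and $q=1-z$. Then $\Pr[P>s]=1-z^K$, and
\[
\Pr[v>P,\ P\le s]=\int_0^z Ky^{K-1}(1-y)\,dy=\frac{z^K(1+Kq)}{N}.
\]
Since $1-z^K=q\sum_{j<K}z^j\le q(1+Kz)$, we have
\[
(1-z^K)(1+Kq)\le q(1+Kz)+Kq\le Nq(1+z)=N(1-z^2).
\]
Hence $1-w(s)\le 1-z^K+z^K(1-z^2)$, that is, $w(s)\ge F(s)^{N+1}$. Exchanging the order of integration in the definition of $\Core$ gives
\[
\Core\le\E\Big[\max_{i\le n}\psi(v^i)^+\Big],\qquad\text{where }\ \psi(v)=v-F(v)^{N+1}\,\frac{1-F(v)}{f(v)} .
\]

\paragraph{Passing to quantiles.} Regard $v$, $\phi$ and $\psi$ as functions of $z=F(v)\in(0,1)$. The standard identity $(1-z)v(z)=\int_z^1\phi(y)\,dy$ says that $v(z)$ is the average of $\phi$ over $[z,1]$. Let $\Xi_z$ equal $z$ with probability $z^{N+1}$, and be uniform on $[z,1]$ otherwise. Then
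\[
\psi(z)=(1-z^{N+1})\,v(z)+z^{N+1}\phi(z)=\E[\phi(\Xi_z)].
\]
The probability $\Pr[\Xi_z>y]$ equals $1$ for $y<z$, and equals $(1-y)\sum_{j=0}^{N}z^j$ for $y\ge z$. It is non-decreasing in $z$. By regularity, $\psi$ is therefore non-decreasing, and $\psi(z)\ge\E[\phi(\Xi_0)]=\ell\ge0$.

Let $U_n$ be the highest of $n$ uniform draws from $[0,1]$. We have shown that $\Core\le\E[\phi(\Xi_{U_n})]$. By Myerson's formula, $\E[X_{2:N}]=\E[\phi(U_N)]$. It remains to show that $U_N$ stochastically dominates $\Xi_{U_n}$.

\paragraph{The comparison.} Integrating against the density $nz^{n-1}$ of $U_n$ gives
\begin{align*}
\Pr[\Xi_{U_n}>y]&=1-y^n+(1-y)\,y^n\sum_{j=0}^{N}\frac{n}{n+j}\,y^j,\\
\Pr[U_N>y]&=1-y^n+(1-y)\,y^n\sum_{j=0}^{N-n-1}y^j .
\end{align*}
The second sum minus the first is a polynomial whose coefficients are non-negative below degree $N-n$ and negative from that degree on. On $[0,1]$ it is therefore at least $y^{N-n}$ times its value at $1$. That value is
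\[
N-n-\sum_{j=0}^N\frac n{n+j}\ \ge\ N-n-1-n\ln\Big(1+\frac Nn\Big).
\]
At $N=2.15n$ the right side is at least $-1$, because $\ln 3.15<1.15$. From there on its derivative in $N$ exceeds $1/2$. So it is non-negative for $N\ge2.15n+2$. \qed

\section{The Prepaid Auction}\label{sec:prepaid}

\subsection{Proof of Lemma~\ref{lem:prepaid}.}

\paragraph{Incentives.} Consider $i\in B$, and let the others bid truthfully. Her price $P_k$ depends only on the current bids of the other members of $B$. In particular, it does not depend on their shares. Whatever the history and whatever she bids, her expected utility in stage $k$, before she learns $v_k$, is at most
\begin{equation}\label{eq:neutral}
\sigma\,\E[(v_k-P_k)^+]-\text{fee}=\sigma\tau_k-\text{fee}=\tau_k/2,
\end{equation}
with equality if she bids her value. So her best continuation utility does not depend on the history, and bidding $v_k$ is optimal in every stage and for every $v_k$.

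The bids of a buyer in $A$ affect neither the accounts nor the event that the item reaches $A$. She therefore faces a sequence of ordinary second price auctions. Ex-post IR was explained after the definition of the auction.

\paragraph{Sale prices.} Condition on the shares in stage $k$. The identity of the highest bidder in $B$ is independent of the order statistics in $B$ and of the values in $A$. The expected sale price is thus $\E[(X_k)_{2:N}]$, whichever group gets the item.

\paragraph{Fees.} Fix $i\in B$ and all the values. Let $j$ be the last stage at whose start her account is at most $\tau_j/2$. Such a stage exists, since the account starts at zero. The fee in stage $j$ empties the account. So her fees in stages $1,\dots,j$ equal her credits from stages $1,\dots,j-1$, and these are at least $\frac12\sum_{k<j}T_k$ because $\sigma\ge\frac12$. In each later stage $k$ she pays $\tau_k/2$. In total she pays at least $C_j/2$. Her prices are independent of each other and of her values, so her expected fees are at least $G/2$. \qed

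\subsection{Removing the Prior: Proof of Theorem~\ref{thm:pi}.}

In stage $1$ all shares are $\frac12$ and there is no fee. For $k\ge2$, we replace step 1 by the following round, held at the end of stage $k-1$. Each $i\in B$ announces a number $a^i\ge0$. Her \emph{unit price} $\pi^i$ is the announcement of the next buyer in a fixed cyclic order on $B$.
\begin{itemize}
\item If $a^i\ge\pi^i$, she \emph{buys}: step 1 is applied to her with $\pi^i$ in place of $\tau_k$.
\item If $a^i<\pi^i$, she \emph{sells}: her share is $\frac14$, and she receives $\pi^i/4$, which is credited to her account.
\end{itemize}
These rules use no distribution. Accounts stay non-negative, so the auction is ex-post IR as before. If everyone announces $\tau_k$, then everyone buys, and we recover the prepaid auction.

Suppose that all later rounds are played truthfully. By~\eqref{eq:neutral}, a buyer in $B$ then expects $\tau_j/2$ from each later stage $j$, regardless of what happens now. The later utility of a buyer in $A$ does not depend on her own bid.

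In a bidding round, each buyer thus faces a second price auction, scaled by a probability that she does not control. For a buyer in $B$ this probability is at least $\frac14$. For a buyer in $A$ it is positive for some bids of $B$, unless all shares equal $1$, in which case her bid has no effect. The claims for bidding rounds follow.

In an announcement round, a buyer's utility depends on her announcement only through whether she buys or sells. Her expected utility in stage $k$ is
\[
\frac{\tau_k}2+y\,(\tau_k-\pi^i)\ \text{ if she buys},\qquad
\frac{\tau_k}2+\frac{\pi^i-\tau_k}{4}\ \text{ if she sells},
\]
where $y\in[0,\frac12]$ is the extra share that she can afford. Buying is strictly better when $\pi^i<\tau_k$, selling is strictly better when $\pi^i>\tau_k$, and they tie at $\pi^i=\tau_k$. So $\tau_k$ is the unique weakly dominant announcement. \qed

\section{Arbitrary Distributions}

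This section proves Theorem~\ref{thm:general}. A \emph{market} is one copy of each of the $n$ buyers. Group $B$ consists of two markets, and group $A$ consists of ten.

\subsection{The Auction.}

Let $r_k$ be the optimal one-shot revenue from selling item $k$ to $A$. It is attained by a dominant-strategy, ex-post IR auction~\cite{Mye,MS}. We make three changes to the prepaid auction.
\begin{itemize}
\item The price $P^i_k$ of $i\in B$ is the larger of $r_k$ and the other bids in $B$. The highest bidder can get the item, and is credited, only if she bids at least this price.
\item Her fee and share are computed from her own number $\tau^i_k=\E[(v^i_k-P^i_k)^+]$.
\item If nobody in $B$ gets the item, it is offered to $A$ by the optimal auction.
\end{itemize}
This auction is non-clairvoyant. The arguments about incentives and fees in Section~\ref{sec:prepaid} apply unchanged. The two copies of buyer $i$ in $B$ together pay expected fees of at least $G^i$. A sale to $B$ brings at least $r_k$, and offering the item to $A$ brings $r_k$ in expectation. The revenue is therefore at least $\sum_kr_k+\sum_iG^i$. By Lemma~\ref{lem:upper}, it suffices to prove that $\Core_k\le r_k$ for these prices.

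\subsection{Bounding the Core.}

Drop the index $k$. Let $V$ be the highest value in one market, and let $\Phi$ be its cdf. The \emph{profit} of a one-shot auction is its expected revenue minus $r$ times its probability of sale. Let $\Pi$ be the supremum of the profit of Bayesian IC, interim IR auctions for one market. An auction for $c$ markets has profit at most $c\Pi$, since we can keep any one market and simulate the rest.

\begin{claim}\label{claim:six}
$\Core\le\E[\min\{V,r\}]+6\Pi$.
\end{claim}

\begin{proof}
We have $\Pr[P^i\le s]\ge\one[s\ge r]\,\Phi(s)^2$, so~\eqref{eq:w} gives $w^i(s)\ge\one[s\ge r]\,\Phi(s)^4$. For a non-decreasing $x$, the expression $vx(v)-\int_\ell^vx(s)w^i(s)\,ds$ is then at most
\[
x(v)\min\{v,r\}+\Big(x(v)(v-r)^+-\int_\ell^vx(s)\one[s\ge r]\,ds\Big)+x(v)\int_r^{\max\{v,r\}}(1-\Phi(s)^4)\,ds .
\]
Take expectations and sum over the buyers. The first terms give at most $\E[\min\{V,r\}]$. The second terms give the profit of the Bayesian IC, interim IR auction with interim allocations $x^i(v)\one[v\ge r]$, which is at most $\Pi$.

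The third terms give at most $\int_r^\infty(1-\Phi)(1-\Phi^4)\,ds=\E[(\min\{V,V'\}-r)^+]$, where $V'$ is the highest value in four further markets. This is at most the profit of a second price auction with reserve $r$ on five markets, and hence at most $5\Pi$.
\end{proof}

\begin{claim}\label{claim:seven}
$7\Pi\le\frac98\,\E[(r-V)^+]$.
\end{claim}

\begin{proof}
Let $r'\le r$ be the optimal revenue from three markets. Take any auction for one market, with profit $\Pi'$ and probability of sale $a$. Run it on seven markets in turn until the item is sold. If the item remains unsold, run the optimal auction on three more markets. This is an auction for ten markets, so
\[
r\ge(\Pi'+ar)\sum_{j=0}^6(1-a)^j+(1-a)^7r' .
\]
Rearranging gives $\Pi'\sum_{j=0}^6(1-a)^j\le(1-a)^7(r-r')$. The sum is positive and at least $7(1-a)^7$. Hence $7\Pi'\le r-r'$, and so $7\Pi\le r-r'$.

A second price auction on three markets earns at least the median of three copies of $V$. The median has cdf $3\Phi^2-2\Phi^3\le\frac98\Phi$. Therefore $r-r'\le\frac98\int_0^r\Phi(s)\,ds=\frac98\E[(r-V)^+]$.
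\end{proof}

Since $\frac67\cdot\frac98<1$, the two claims give $\Core\le\E[\min\{V,r\}]+\E[(r-V)^+]=r$. This proves Theorem~\ref{thm:general}. \qed

\appendix

\section{Lower Bounds on the Competition Complexity}\label{app:lower}

For $t>0$, let $Z_t$ have density proportional to $(1+v)^{-2}$ on $[0,t]$. Its virtual value is $(1+v)^2/(1+t)-1$, so it is regular. It satisfies
\[
\Pr[Z_t>v]\le\frac1{1+v},\qquad \ln(1+t)-1\le\E[Z_t]\le\ln(1+t).
\]
In particular, $\E[\ln(1+Z_t)]\le1$, and no posted price earns more than $1$. For $t\le t'$, conditioning $Z_{t'}$ to be at most $t$ gives $Z_t$.

We use the notation of Section~\ref{sec:upper}. Given the history, $\E[v_kx_k-d_k]$ is the revenue of a truthful one-buyer auction. It is therefore at most the revenue of the best posted price.

\subsection{Values and Samples Are Not Enough: Proof of Theorem~\ref{thm:samples}.}

Let $X_1=Z_h$ and $X_2=Z_K$, where $K\ge(N+s)(1+h)$ is so large that $\E[Z_K]\ge h$. As in~\cite{PPPR}, one can charge a single buyer her report $v$ for the first item, and give her the second item for free with probability $v/\E[Z_K]$. This is truthful and ex-post IR, so $\OPT(1)\ge\ln(1+h)-1$. We show that the given mechanism earns at most $N(4+\ln(N+s+1))$. Letting $h\to\infty$ then proves the theorem.

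Fix a buyer. Let $\omega$ consist of the other buyers' second-stage values and the second-stage samples, which make $N-1+s$ draws in all. Let $g(v,\omega)$ be her total utility when her values are $(v,0)$. Let $D(v,\omega)$ be the integral, over reports from $0$ to $v$, of her first-stage allocation probability. Both are averaged over the remaining randomness, and neither depends on the second-stage distribution. We have $D\le v$, and ex-post IR gives $g\ge0$.

Write $\E_t$ for the expectation over $\omega$ when the second-stage distribution is $Z_t$. In that instance $d_1=\E_t[D]$ and $W_2(v,0)=\E_t[g]$. By~\eqref{eq:mart}, $W_2(v,0)=W_1(0)+d_1-\bar d_2$. So for every $t>0$ and every $v\in[0,h]$,
\begin{equation}\label{eq:light}
\E_t[D-g]=\bar d_2-W_1(0)\le\E[Z_t]\le\ln(1+t).
\end{equation}
Now take $t=K$. By~\eqref{eq:rev}, the identity $W_0=W_1(0)+\bar d_1$, and the equality in~\eqref{eq:light},
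\[
R=\sum_{k=1}^2\E[v_kx_k-d_k]+\E_{v\sim Z_h}\E_K[D-g]\ \le\ 2+\E_{v\sim Z_h}\E_K[D-g].
\]
For a given $v$, put $t=(N+s)(1+v)\le K$. Some coordinate of $\omega$ exceeds $t$ with probability at most $1/(1+v)$, and in that case we use $D-g\le v$. Conditional on the opposite event, $\omega$ has the same law as under $Z_t$, and~\eqref{eq:light} applies. Hence
\[
\E_K[D-g]\le1+\ln(1+t)\le1+\ln(N+s+1)+\ln(1+v).
\]
Averaging over $v$ gives $R\le4+\ln(N+s+1)$. \qed

\subsection{Linear Competition Is Necessary: Proof of Theorem~\ref{thm:linear}.}

Put $c=10^4$ and $m=cn$. Our instances have $m+1$ stages. The first $m$ are exponential with mean $1$, and the last is $\eta Z_t$ for some $\eta,t>0$. Write $H_j$ for the $j$-th harmonic number. Among $j$ exponential draws, the highest has mean $H_j$, and its gap to the second highest is exponential with mean $1$.

Suppose that a non-clairvoyant mechanism with $N=\lfloor(1+\delta)n\rfloor$ buyers earns $\OPT(n)$ on all these instances. This covers mechanisms with fewer buyers, since buyers can be ignored. Its allocation in the first $m$ stages does not depend on $\eta$ or $t$. Let $S$ be the expected welfare of that allocation. A heavy last stage forces the allocation to be nearly efficient, and we will see that this costs too much when the last stage is negligible.

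\begin{claim}\label{claim:efficient}
$S\ge mH_n$.
\end{claim}

\begin{proof}
For each buyer, \eqref{eq:mart} gives $W_0=\E[W_m]\ge\E[d_{m+1}]$. By~\eqref{eq:rev}, the mechanism earns at most $S+N\eta$.

With $n$ buyers, a seller can run second price auctions for $m$ stages and record each buyer's utility in an account $b^i$. Let $\mu=\E[\eta Z_t]$. In the last stage she charges buyer $i$ the fee $\min\{b^i,\mu/n\}$, and gives her the item with probability $\text{fee}/\mu$. That stage has expected utility zero, so the auction is truthful. It is ex-post IR after moving payments as in the prepaid auction. As $t\to\infty$, its revenue tends to $mH_n$. Now let $\eta\to0$.
\end{proof}

\begin{claim}\label{claim:rent}
If $\delta$ is a small enough absolute constant, the mechanism earns at most $m(H_n-0.5)+1$ when $\eta=t=1$.
\end{claim}

\begin{proof}
By Claim~\ref{claim:efficient}, the welfare lost in the first $m$ stages, compared with the efficient allocation, is at most $m(H_N-H_n)\le m\delta$. In stage $k$, let $\Delta_k$ be the gap between the two highest values. Let $\rho_k$ be the probability, given all values so far, that the highest bidder does not get the item. The loss in that stage is at least $\rho_k\Delta_k$, and $\rho_k\le\one[\Delta_k\le\sqrt\delta]+\rho_k\Delta_k/\sqrt\delta$. So $\sum_{k\le m}\E[\rho_k]\le2m\sqrt\delta$.

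The allocation vector is within $2\rho_k$ of the efficient one in $L^1$. The efficient interim allocation is $x^*(v)=F(v)^{N-1}$, where $F$ is the exponential cdf. By Jensen's inequality,
\[
\sum_i\sum_{k\le m}\E\big|x^i_k-x^*(v^i_k)\big|\le4m\sqrt\delta .
\]
Fix a buyer, and put $d^*_k=\int_0^{v_k}x^*(s)\,ds$. Since $1-F=f$, we have $\E[d^*_k]=1/N$. For the same reason, both $\E|d_k-d^*_k|$ and $\E|\bar d_k-1/N|$ are at most $\E|x_k-x^*(v_k)|$. Let
\[
Y=\sum_{k\le m}\big(|d_k-d^*_k|+|\bar d_k-1/N|\big),\qquad\text{so that}\qquad\sum_i\E[Y^i]\le8m\sqrt\delta .
\]
By~\eqref{eq:mart} and $W_m\ge0$, every sequence of values satisfies
\[
W_0\ge\sum_{k\le m}(\bar d_k-d_k)\ge\frac mN-\sum_{k\le m}d^*_k-Y .
\]
Condition on the event $\mathcal E$ that the buyer's first $m$ values are all at most $\ln N$. Its probability is $(1-1/N)^m\ge4^{-c}$, and
\[
\E[d^*_k\mid\mathcal E]\le\int_0^{\ln N}F^{N-1}(1-F)\,ds=\frac{(1-1/N)^N}{N}\le\frac1{eN}.
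\]
Thus $\sum_iW^i_0\ge m(1-1/e-8\cdot4^c\sqrt\delta)$. The total welfare is at most $m(H_n+\delta)+1$. Since $1-1/e>0.5$, the claim follows from~\eqref{eq:rev}.
\end{proof}

\begin{claim}\label{claim:opt}
On all these instances, $\OPT(n)\ge m(H_n-0.3)$.
\end{claim}

\begin{proof}
Use a prepaid auction in the first $m$ stages, with $|A|=a=\lceil n/10\rceil$ and $|B|=b=n-a$, and with different fees. Each buyer in $B$ receives an initial gift of $(1+m/10)/b$, which is credited to her account. In each stage, if her account is at least $1/b$, she pays the fee $1/b$ and has share $1$. Otherwise she pays nothing and has share $0$. Here $\tau_k=1/b$, so her expected stage utility is zero in both cases. The auction is truthful and ex-post IR by the argument of Section~\ref{sec:prepaid}.

A buyer ever has share $0$ only if a partial sum of the variables $T_k-1/b$ falls below $-m/(10b)$. Since $\E[T_k^2]=2/b$, Kolmogorov's inequality bounds the probability of this by $200b/m\le0.02$.

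If a fraction $\gamma$ of $B$ has share $0$ in some stage, the expected revenue of that stage, including fees, is
\[
(1-\gamma)H_b+\gamma(H_a-1)\ge H_b-\gamma(1+\ln9).
\]
For $n\ge100$ we have $H_n-H_b\le a/b\le0.124$. Subtracting the gifts, the total revenue is at least $m(H_n-0.124-0.064-0.1)-1\ge m(H_n-0.3)$.
\end{proof}

Claims~\ref{claim:rent} and~\ref{claim:opt} contradict our assumption, which proves Theorem~\ref{thm:linear}. \qed

\end{document}
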